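\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\SM}{{\mathcal{SM}}}
\newcommand{\DBC}{{\mathsf{DBC}}}
\newcommand{\ZFC}{{\mathsf{ZFC}}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Mean}{{\mathbf M}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\dist}{\operatorname{\mathsf{dist}}}
\newcommand{\lh}{\rightsquigarrow}
\newcommand{\nlh}{\not\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
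\title{The Dual Borel Conjecture depends on the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model where $2^\omega$ has a strongly meager subset of size
continuum while all strongly meager subsets of $\reals$ are countable, and a
model where the two groups exchange roles. Both come from a general theorem on
locally compact abelian groups.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{group} we mean a locally compact abelian Polish group, written
additively. Its Haar measure is denoted by $\mu$, and is normalized when the
group is compact. The main examples are $\reals$ and $2^\omega=(\Z/2)^\omega$.

Galvin, Mycielski and Solovay \cite{GMS} proved that a set of reals has strong
measure zero exactly when it can be translated away from every meager set.
Prikry's strongly meager sets are defined by exchanging measure and category.
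We also use a weaker notion due to Kysiak, see \cite[Section 2]{BS03}.

\begin{definition}
Let $G$ be a group and $X\subseteq G$.
\begin{enumerate}
\item $X$ is strongly meager, $X\in\SM(G)$, if $X+N\neq G$ for each null set
$N\subseteq G$.
\item $X\in\SM^+(G)$ if for each null set $N\subseteq G$ there is a countable
$Z\subseteq G$ that is contained in none of the sets $x+N$, $x\in X$.
\end{enumerate}
The Dual Borel Conjecture for $G$, written $\DBC(G)$, says that all members of
$\SM(G)$ are countable.
\end{definition}

Replacing $N$ by $-N$, we see that $X\in\SM^+(G)$ if and only if for each null
$N$ there is a countable $Z$ with
\begin{equation}\label{eq:def}
\forall x\in X\ \exists z\in Z\ \ x+z\notin N,
\end{equation}
and that $X\in\SM(G)$ if and only if $Z$ can always be a singleton. Both
families are closed under subsets and translations.

Laver \cite{Laver} proved the consistency of the Borel Conjecture, which says
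that strong measure zero sets are countable. Carlson \cite{Carlson} obtained
the Dual Borel Conjecture by adding Cohen reals, and Pawlikowski \cite{Paw}
extended his argument to finite support iterations with precaliber $\aleph_1$.
Bartoszy\'nski and Shelah \cite{BS03} studied which strongly meager sets exist
in the standard models, and showed that Laver's and Miller's models have none
of size continuum. The joint consistency of the two conjectures, which
motivated their paper, was proved by Goldstern, Kellner, Shelah and Wohofsky
\cite{GKSW}.

These problems come from the real line, but much of the work on them is done in
$2^\omega$. For the neighbouring notions the choice makes no difference. The
Borel Conjecture for $\reals$ implies the same statement for every separable
metric space \cite{Carlson}. Weiss \cite{W09,W14}, answering a question of
Bartoszy\'nski, transferred meager-additive and null-additive sets between
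$2^\omega$ and $\reals$. Zindulka \cite{Zin} recently gave a single metric
characterization of the null-additive sets of both groups. For strongly meager
sets the corresponding question appears to have remained open. We show that no
transfer is possible, in either direction.

\begin{theorem}\label{headline}
Each of the following is relatively consistent with $\ZFC$, with
$2^{\aleph_0}$ arbitrarily large.
\begin{enumerate}
\item $\DBC(\reals)$ holds and $2^\omega$ has a strongly meager subset of size
$2^{\aleph_0}$.
\item $\DBC(2^\omega)$ holds and $\reals$ has a strongly meager subset of size
$2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Since $2^\omega$ embeds topologically into $\reals$, it follows that no
property of metric spaces that is invariant under uniform homeomorphisms can be
proved in $\ZFC$ to characterize the strongly meager sets of both groups. The
obstruction is algebraic.

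\begin{definition}
A local homomorphism from $G$ to $H$ is a continuous map $\varphi:U\to H$,
where $U$ is a neighbourhood of $0$ in $G$, such that
$\varphi(x+x')=\varphi(x)+\varphi(x')$ whenever $x,x',x+x'\in U$. It is trivial
if it vanishes on a neighbourhood of $0$. We write $G\lh H$ if there is a
nontrivial local homomorphism from $G$ to $H$.
\end{definition}

\begin{theorem}\label{main}
Let $\GG$ be a nonempty countable family of nondiscrete groups, and let
$\kappa=\kappa^{\aleph_0}\geq\aleph_2$ be regular. There is a ccc extension in
which $2^{\aleph_0}=\kappa$ and the following holds for every group $H$.
\begin{enumerate}
\item If $G\lh H$ for some $G\in\GG$, then $\SM(H)$ contains a set of size
$2^{\aleph_0}$.
\item Otherwise all members of $\SM^+(H)$ are countable.
\end{enumerate}
\end{theorem}

Let $\LL$ be the list consisting of $\reals$ and, for each prime $p$, the
$p$-adic integers $\Z_p$ and the group $(\Z/p)^\omega$.

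\begin{corollary}\label{cor}
\begin{enumerate}
\item For every nonempty $\GG\subseteq\LL$ there is a ccc extension in which
the groups in $\GG$ have strongly meager subsets of size continuum and all
other groups in $\LL$ satisfy the Dual Borel Conjecture.
\item Let $G\in\LL$ and let $H$ be any group. If $G\lh H$, then $\DBC(H)$
implies $\DBC(G)$. If $G\nlh H$, then this implication fails in a ccc
extension.
\end{enumerate}
\end{corollary}

To prove Theorem \ref{main} we add a set of random elements to each $G\in\GG$
and make it strongly meager in a finite support iteration of suborders of the
measure algebra. As in \cite{Carlson,Paw}, a Cohen real provides a null set in
$H$ which is meant to show that no old uncountable set is strongly meager.
Precaliber $\aleph_1$ is not available here, and we replace it by a Fourier
estimate (Sections \ref{sec:local} and \ref{sec:cover}). The estimate is used
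to put a fixed proportion of a finite block of conditions into the generic
filter. This device is in the spirit of Shelah's iterations with finitely
additive measures \cite{Sh592}.

We write $q\geq p$ when $q$ is the stronger condition, and denote generic
filters by $\Gamma$. Groups, Borel sets and measures are coded by reals and are
reinterpreted in extensions. The statement $G\lh H$ is $\Sigma^1_2$ in the
codes, hence absolute. On every compact group we fix a metric $\dist$ and a
countable base closed under finite unions and intersections, whose members are
called \emph{basic}. Characters take values in the multiplicative circle $\T$,
the dual of $H$ is $\widehat H$, and $\widehat\nu(\chi)=\int\chi\,d\nu$. For
standard facts we refer to \cite{BJ,Kechris,Rudin}.

\section{Local homomorphisms}\label{sec:local}
We start with the one way in which strongly meager sets can always be moved.

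\begin{lemma}\label{transfer}
Let $\varphi$ be a local homomorphism from $G$ to $H$, let $W$ be an open
neighbourhood of $0$ with $W+W\subseteq\dom(\varphi)$, and let $X\subseteq W$.
If $X\in\SM(G)$, then $\varphi[X]\in\SM(H)$. The same holds for $\SM^+$.
\end{lemma}
\begin{proof}
Let $N\subseteq H$ be Borel and null. By Fubini's theorem there is $w\in H$
such that $N'=\{x\in W+W:\varphi(x)+w\in N\}$ is null. Let $Q$ be a countable
dense subgroup of $G$, and take $Z$ satisfying \eqref{eq:def} for $X$ and
$N'+Q$. We may move each point of $Z$ by an element of $Q$, so assume that
$Z\subseteq W$. If $x\in X$, $z\in Z$ and $x+z\notin N'$, then
$\varphi(x)+\varphi(z)+w\notin N$. Thus $\varphi[Z]+w$ satisfies
\eqref{eq:def} for $\varphi[X]$ and $N$.
\end{proof}

Every group has an open subgroup $\reals^n\times K$ with $K$ compact
\cite[2.4.1]{Rudin}, so it is locally isomorphic to the compact group
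$(\reals/\Z)^n\times K$. Local isomorphisms preserve the relation $\lh$. Since
a group is covered by countably many translates of any neighbourhood of $0$,
Lemma \ref{transfer} shows that they also preserve the existence of a member of
$\SM$, or of $\SM^+$, of any given size of uncountable cofinality. It therefore
suffices to prove Theorem \ref{main} for compact groups. \emph{Until the end of
that proof all groups are compact.}

A \emph{graph} is a Borel subset of $G\times H$ with at most one point in each
vertical section. The next lemma is a measure-theoretic relative of the fact
that a map preserving many additive quadruples is a Freiman homomorphism on a
large set, see \cite{Gowers}. The proof looks for almost periods, a strategy
familiar from \cite{CS}.

\begin{lemma}\label{graph}
Suppose that $G\nlh H$. Let $\sigma$ be a Borel probability measure on
$G\times H$ whose first marginal is absolutely continuous and whose second
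marginal has no atoms. Then $(\sigma\times\sigma)\{(b,c):b-c\in T\}=0$ for
every graph $T$.
\end{lemma}
\begin{proof}
For a Borel set $S\subseteq G\times H$ with countable vertical sections put
$m(S)=\int|S_x|\,d\mu(x)$. This measure is invariant under translations and
under $b\mapsto-b$. If $S$ is a graph, then $m(S)\leq1$, and $\sigma(S)>0$
implies $m(S)>0$.

Suppose that the lemma fails for $T$. Then $\sigma(b-T)>0$ for a
$\sigma$-positive set of $b$. Choose graphs $T_n$, $n\in\omega$, for which
$\sigma(\bigcup_nT_n)$ is as large as possible. Each $b-T$ is a graph, so it is
contained in $\bigcup_nT_n$ up to a $\sigma$-null set. Hence there are $n$ and
$\delta>0$ such that
$$B=\{b:m(P_b)>\delta\},\quad\text{where }P_b=(b-T)\cap T_n,$$
has positive $\sigma$-measure.

We have $P_b\subseteq T_n$ and $b-P_b\subseteq T$. The measure algebras of
$(T_n,m)$ and $(T,m)$ are separable, and the maps $b\mapsto P_b$ and
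$b\mapsto b-P_b$ into them are Borel by Fubini's theorem. So there is a compact
$B'\subseteq B$ with $\sigma(B')>0$ such that for all $b,b'\in B'$,
$$m(P_b\triangle P_{b'})<\delta/9\quad\text{and}\quad
m\bigl((b-P_b)\triangle(b'-P_{b'})\bigr)<\delta/9 .$$
Fix $b_0\in B'$, and put $P=P_{b_0}$ and $D=B'-B'$. By the triangle inequality
$m((b-P)\triangle(b'-P))<\delta/3$ for $b,b'\in B'$. That is,
$m(P\triangle(P+c))<\delta/3$ for $c\in D$. Therefore
$$m(P\triangle(P+c))<\delta\quad\text{for }c\in D+D+D.$$
On the other hand, if $c=(0,v)$ with $v\neq0$, then $P$ and $P+c$ are disjoint,
and $m(P\triangle(P+c))>2\delta$. So $D+D+D$ contains no such $c$.

The set $D$ is compact, symmetric and contains $0$. It follows that it is the
graph of a continuous function $\varphi$, and that
$\varphi(x+x')=\varphi(x)+\varphi(x')$ whenever all three values are defined.
The projection of $B'$ to $G$ has positive measure, so $\dom(\varphi)$ is a
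neighbourhood of $0$ by Steinhaus' theorem. As $G\nlh H$, the map $\varphi$
vanishes near $0$. Thus two points of $B'$ with sufficiently close first
coordinates have the same second coordinate. By compactness the projection of
$B'$ to $H$ is finite, and the second marginal of $\sigma$ has an atom, a
contradiction.
\end{proof}

We need to average over characters. For each compact group $H$ fix a
probability measure $\theta$ on the countable group $\widehat H$ that gives
every point positive weight. For a bounded function $f\geq0$ on $\widehat H$
let
$$\Mean_\chi f(\chi)=\limsup_{n\to\infty}\sum_\chi\theta^{*n}(\chi)f(\chi),$$
where $\theta^{*n}$ is the convolution power. This functional is monotone and
sublinear, and $(\Mean f)^r\leq\Mean(f^r)$ for $r\geq1$. The number
$\sum_\chi\theta^{*n}(\chi)\chi(v)=(\sum_\chi\theta(\chi)\chi(v))^n$ equals $1$
if $v=0$, and tends to $0$ otherwise. Integrating gives Wiener's identity: for
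every finite measure $\nu$ on $H$,
\begin{equation}\label{eq:wiener}
\lim_{n\to\infty}\sum_\chi\theta^{*n}(\chi)|\widehat\nu(\chi)|^2
=\sum_{v\in H}\nu(\{v\})^2 .
\end{equation}

\begin{lemma}\label{wiener}
Suppose that $G\nlh H$. Let $\sigma$ be a Borel probability measure on
$G\times H$ whose first marginal has bounded density and whose second marginal
has no atoms. Then
$$\Mean_\chi\sup_{\psi\in\widehat G}|\widehat\sigma(\psi,\chi)|=0 .$$
\end{lemma}
\begin{proof}
Let $\tau$ be the image of $\sigma\times\sigma$ under $(b,c)\mapsto b-c$, so
that $\widehat\tau=|\widehat\sigma|^2$. Its first marginal also has bounded
density. Disintegrate it as $\tau(S)=\int\tau_x(S_x)\,d\mu(x)$, where the
$\tau_x$ are measures on $H$ of uniformly bounded mass. By the Lusin--Novikov
theorem the set $\{(x,v):\tau_x(\{v\})>0\}$ is a countable union of graphs. It
is $\tau$-null by Lemma \ref{graph}, so almost every $\tau_x$ is atomless.
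Parseval's identity on $G$ gives
$$\sup_\psi|\widehat\sigma(\psi,\chi)|^4\leq
\sum_\psi|\widehat\tau(\psi,\chi)|^2=\int|\widehat{\tau_x}(\chi)|^2\,d\mu(x).$$
By \eqref{eq:wiener} and dominated convergence, $\Mean_\chi$ of the right side
is $0$.
\end{proof}

\section{Translates of small open sets}\label{sec:cover}
In this section $\Pi=G_1\times\dots\times G_k$, where $k\geq1$ and
$G_i\nlh H$ for all $i$. A point of $\Pi\times H$ is written $(u,y)$, with
$u=(u(1),\dots,u(k))$.

\begin{definition}
A nonempty compact set $K\subseteq\Pi\times H$ is large if each of its nonempty
relatively open subsets has a non-null projection to $\Pi$ and an infinite
projection to $H$. A Borel probability measure on $K$ is admissible if its
marginal on each $G_i$ is absolutely continuous. For a complex measure $\nu$ on
$\Pi\times H$ let
$$\|\nu\|_*=\max_{1\leq i\leq k}\ \sup_{\psi\in\widehat{G_i}}
\Bigl|\int\psi(u(i))\,d\nu\Bigr| .$$
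\end{definition}

This seminorm lies between $|\nu(\Pi\times H)|$ and the total variation of
$\nu$. If $f$ is a function on $H$, then $f\nu$ denotes the measure with
density $f(y)$ with respect to $\nu$.

For every infinite $Y\subseteq2^\omega$ there are clopen sets $C$ of
arbitrarily small measure with $Y+C=2^\omega$ (\cite{EKM}, see also
\cite{BS03}). The following theorem takes the place of this fact in our
argument. It says that every translate of $C$ captures a part of $K$, and that
these parts are hard to tell apart by characters of the groups $G_i$.

\begin{theorem}\label{cover}
Suppose that $K$ is large and $\eps,\eta>0$. There are a basic set
$C\subseteq H$, open sets $O_1,\dots,O_r\subseteq H$ and admissible measures
$\rho,\rho_1,\dots,\rho_r$ on $K$ such that
\begin{enumerate}
\item $\mu(C)<\eps$, and for each $w\in H$ there is $t$ with
$O_t+w\subseteq C$,
\item $\rho_t(\Pi\times O_t)=1$ for each $t$,
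\item $\sum_t\|\rho_t-\rho\|_*<\eta$.
\end{enumerate}
\end{theorem}

We first find candidates for $\rho$. If $\chi=(\chi_1,\dots,\chi_d)$ is a
character of $H^d$ and $\bar a\in\Z^d$, define a character of $H$ by
$$\chi^{\bar a}(y)=\chi(a_1y,\dots,a_dy)=\prod_l\chi_l(y)^{a_l}.$$
Below, $\Mean_\chi$ is taken over the dual of $H^d$.

\begin{lemma}\label{spread}
Suppose that $K$ is large. There are $y_*\in H$, a proper subgroup $I$ of $\Z$
and admissible measures $\nu_n$, $n\geq1$, such that
\begin{enumerate}
\item if $a\in I$, then $ay=ay_*$ holds $\nu_n$-almost everywhere,
\item if $d\geq1$ and $\bar a\in\Z^d\setminus I^d$, then
$\lim_n\Mean_\chi\|\chi^{\bar a}\nu_n\|_*=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $K'\subseteq K$ and $y\in H$, call $\{u:(u,y)\in K'\}$ the section of $K'$
at $y$.

{\sc Case 1.} \emph{Some nonempty relatively open subset of $K$ has only null
sections.}

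Inside this subset take a compact set $K'$ with nonempty interior in $K$. Its
projection $A\subseteq\Pi$ has positive measure. Choose a Borel function
$f:A\to H$ with graph contained in $K'$, and let $\nu$ be the image of the
normalized Haar measure on $A$ under $u\mapsto(u,f(u))$. Under $\nu$ each
$u(i)$ has bounded density, and the distribution of $y$ has no atoms.

If the distribution of $ay$ is atomless for all $a\geq1$, let $I=\{0\}$ and
$y_*=0$. Otherwise let $a\geq2$ be least such that this distribution has an
atom, say $ay_*$. Put $I=a\Z$ and replace $\nu$ by its normalized restriction
to $\{ay=ay_*\}$. In both situations the distribution of $by$ is now atomless
for every $b\notin I$. Indeed, in the second situation an atom of $by$ would
give an atom of $\gcd(a,b)y$, contrary to the choice of $a$.

Let $\nu_n=\nu$ for all $n$. If $\bar a\notin I^d$, then the distribution of
$v=(a_1y,\dots,a_dy)$ has no atoms. Since $G_i\nlh H^d$, Lemma \ref{wiener}
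applies to the distribution of $(u(i),v)$ for each $i$. Hence
$\Mean_\chi\|\chi^{\bar a}\nu\|_*=0$.

{\sc Case 2.} \emph{Every nonempty relatively open subset of $K$ has a non-null
section.}

We define nonempty relatively open sets $K=K_0\supseteq K_1\supseteq\cdots$,
points $y_j$, admissible measures $\lambda_j$, and finite sets
$\Phi_0\subseteq\Phi_1\subseteq\cdots$ of pairs $(i,\psi)$ with
$\psi\in\widehat{G_i}$. Given $K_j$, choose $y_j$ at which its section is not
null. Let $\lambda_j$ be the normalized Haar measure on this section, placed on
$\Pi\times\{y_j\}$. By the Riemann--Lebesgue lemma we can choose $\Phi_j$ so
that $|\int\psi(u(i))\,d\lambda_j|<2^{-j}$ for $(i,\psi)\notin\Phi_j$. Finally
choose $K_{j+1}\subseteq K_j$ disjoint from $\Pi\times\{y_j\}$ and so small
that $\psi(u(i))$ has oscillation at most $2^{-j}$ on it for every
$(i,\psi)\in\Phi_j$. The points $y_j$ are distinct.

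Fix any pair $(i,\psi)$ and let $c_j=\int\psi(u(i))\,d\lambda_j$. If
$(i,\psi)\notin\Phi_{j+1}$ or $(i,\psi)\in\Phi_{j-1}$, then
$|c_{j+1}-c_j|\leq2^{1-j}$. This leaves at most two values of $j$, so
\begin{equation}\label{eq:var}
\sum_j|c_{j+1}-c_j|\leq8 .
\end{equation}
This bound is inherited by subsequences.

If $j\mapsto ay_j$ is finite-to-one for all $a\geq1$, let $I=\{0\}$ and
$y_*=0$. Otherwise take the least $a\geq2$ for which it is not, pass to a
subsequence on which $ay_j$ has a constant value $ay_*$, and put $I=a\Z$. As in
Case 1, $j\mapsto by_j$ is now finite-to-one for every $b\notin I$. After
passing to a diagonal subsequence, each of these maps is one-to-one from some
point on. Put $\nu_n=\frac1n\sum_{j<n}\lambda_j$.

Let $\bar a\notin I^d$. There is a constant $c$ such that the sequence
$v_j=(a_1y_j,\dots,a_dy_j)$ takes each value at most $c$ times. Put
$S_l(\chi)=\sum_{j<l}\chi(v_j)$. By \eqref{eq:wiener},
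$\Mean_\chi|S_l(\chi)|\leq\sqrt{cl}$. Summation by parts and \eqref{eq:var}
give, for every integer $r\geq1$,
$$\|\chi^{\bar a}\nu_n\|_*\leq\frac9n\max_{l\leq n}|S_l(\chi)|\leq
\frac9n\Bigl(\frac nr+1+\sum_{s=1}^r|S_{\lfloor sn/r\rfloor}(\chi)|\Bigr).$$
Thus $\limsup_n\Mean_\chi\|\chi^{\bar a}\nu_n\|_*\leq9/r$ for every $r$, which
proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Apply Lemma \ref{spread}. Translating $K$ and the $\nu_n$ in the coordinate $y$
affects neither clause (2) of that lemma nor the statement of the theorem, so
assume that $y_*=0$. Let $Z=\{\zeta\in\T:\forall a\in I\ \zeta^a=1\}$. This is
a nontrivial closed subgroup of $\T$, so it meets every open arc of measure
$2/3$. Fix such an arc $J$ and a number $d\geq1$ with $(2/3)^d<\eps$.

For each $v\in\T^d$ there is an open ball $D$ centered at a point of $Z^d$ with
$v\overline D\subseteq J^d$, and the same ball works for all points near $v$.
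By compactness there are open balls $D_1,\dots,D_r$ centered in $Z^d$ such that
\begin{equation}\label{eq:balls}
\forall v\in\T^d\ \exists t\ \ v\overline{D_t}\subseteq J^d .
\end{equation}
Let $f_t\geq0$ be a smooth function on $\T^d$ that vanishes outside $D_t$ and
has integral $1$ with respect to the Haar measure of $Z^d$. Its Fourier series
$\sum_{\bar a}c_t(\bar a)\zeta^{\bar a}$ converges absolutely. On $Z^d$ the
monomial $\zeta^{\bar a}$ is identically $1$ if $\bar a\in I^d$, and has
integral $0$ otherwise. Hence
$$f_t(\zeta)-1=\sum_{\bar a\notin I^d}c_t(\bar a)\zeta^{\bar a}
\quad\text{for }\zeta\in Z^d .$$

For a character $\chi$ of $H^d$ define a homomorphism $L_\chi:H\to\T^d$ by
$L_\chi(y)=(\chi_1(y),\dots,\chi_d(y))$. Since $L_\chi(y)\in Z^d$ holds
$\nu_n$-almost everywhere,
\begin{equation}\label{eq:sum}
\sum_t\|(f_t\circ L_\chi)\nu_n-\nu_n\|_*\leq
\sum_t\sum_{\bar a\notin I^d}|c_t(\bar a)|\,\|\chi^{\bar a}\nu_n\|_* .
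\end{equation}
Each seminorm on the right is at most $1$, so the tail of the series is small
uniformly in $\chi$ and $n$. By Lemma \ref{spread}(2), $\Mean_\chi$ of the
right side tends to $0$. Fix $n$ and $\chi$ for which the left side of
\eqref{eq:sum} is less than $\frac12\min(\eta,1)$, and write $\rho=\nu_n$,
$L=L_\chi$.

The total mass $m_t$ of $(f_t\circ L)\rho$ satisfies
$|m_t-1|\leq\|(f_t\circ L)\rho-\rho\|_*<1$. Put
$\rho_t=m_t^{-1}(f_t\circ L)\rho$ and $O_t=L^{-1}[D_t]$. These measures are
admissible and satisfy (2). Normalizing changed the $t$-th measure by $|m_t-1|$
in total variation, so (3) holds too.

By Fubini's theorem there is $v_0\in\T^d$ such that the open set
$C'=L^{-1}[v_0J^d]$ has measure at most $(2/3)^d$. Given $w\in H$, apply
\eqref{eq:balls} to $v_0^{-1}L(w)$ to get $t$ with
$\overline{O_t}+w\subseteq C'$. Finally, write $C'$ as an increasing union of
basic sets $C^l$. The open sets $\{w:\exists t\ \overline{O_t}+w\subseteq C^l\}$
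increase and cover $H$, so one of them equals $H$. The corresponding $C^l$
satisfies (1).
\end{proof}

\section{Preservation of thickness}\label{sec:thick}
In this section and the next, $\GG$ is a nonempty countable family of infinite
compact groups, regarded as pairwise disjoint. We fix uncountable sets
$X_G\subseteq G$ for $G\in\GG$, and let $X$ be their union. A \emph{tuple} is a
nonempty finite sequence of distinct elements of $X$. Two tuples are disjoint
if their ranges are.

\begin{definition}
$X$ is thick if for all $G_1,\dots,G_k\in\GG$, every uncountable family of
pairwise disjoint tuples in $G_1\times\dots\times G_k$ has closure of positive
measure.
\end{definition}

Equivalently, for every closed null set $F\subseteq G_1\times\dots\times G_k$
there is a countable subset of $X$ that meets all tuples belonging to $F$.

\begin{definition}
Let $G\in\GG$ and let $E=\langle E_m:m\in\omega\rangle$ be a sequence of open
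subsets of $G$ with $\mu(E_m)\to0$. For a basic set $U\subseteq G$ and a finite
set $a\subseteq X_G\times\omega$ put
$$[U,a]=\{z\in U:\forall(x,m)\in a\ \ x+z\notin E_m\}.$$
The forcing $\QQ(G,E)$ consists of the pairs $(U,a)$ with $\mu([U,a])>0$. We
let $(U',a')\geq(U,a)$ if $U'\subseteq U$ and $a'\supseteq a$.
\end{definition}

For $q=(U,a)$ we also write $[q]$ for $[U,a]$.

\begin{lemma}\label{generic}
Conditions $q,q'$ are compatible if and only if $\mu([q]\cap[q'])>0$. The
forcing $\QQ(G,E)$ is ccc, and it adds $z\in G$ such that $X_G+z$ is disjoint
from $\bigcap_mE_m$.
\end{lemma}
\begin{proof}
The first assertion follows from $[U,a]\cap[U',a']=[U\cap U',a\cup a']$, and it
implies the ccc. Conditions whose set $U$ has small diameter are dense. So the
closures of the sets $U$ occurring in the generic filter have exactly one
common point $z$. Let $x\in X_G$. By density, some condition in the filter
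mentions a pair $(x,m)$. The closed set $G\setminus(E_m-x)$ then meets every
$U$ occurring in the filter, and so contains $z$.
\end{proof}

An \emph{$X$-iteration} is a finite support iteration
$\{\PP_\xi,\dot\QQ_\xi:\xi<\gamma\}$ in which each $\dot\QQ_\xi$ is either
Cohen forcing $\omega^{<\omega}$ or $\QQ(G^\xi,\dot E^\xi)$, for a group
$G^\xi\in\GG$ and a $\PP_\xi$-name $\dot E^\xi$. Accordingly we call $\xi$ a
\emph{Cohen coordinate} or a \emph{translation coordinate}. Elements of the
iterands are ground model objects. We may therefore take the conditions to be
finite functions $p$ whose values are such objects, and for which
$p\rest\xi\forces p(\xi)\in\dot\QQ_\xi$ for all $\xi\in\dom(p)$.

If $u$ is a tuple of length $k$ and $e\subseteq\{1,\dots,k\}\times\omega$ is
finite, let $e[u]=\{(u(i),m):(i,m)\in e\}$. We use this notation only when all
the entries $u(i)$ mentioned by $e$ lie in the group of the iterand in
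question.

\begin{theorem}\label{thickpres}
If $X$ is thick, then it remains thick after any $X$-iteration.
\end{theorem}
\begin{proof}
We use induction on the length $\gamma$.

{\sc Successor step.} It suffices to treat a single iterand. Let $\dot F$ be a
name for a closed null subset of $G_1\times\dots\times G_k$, and suppose that
some condition forces that no countable set meets all tuples in $\dot F$.
Recursively choose conditions $q_\alpha$ and pairwise disjoint tuples
$x_\alpha$, $\alpha<\omega_1$, with $q_\alpha\forces x_\alpha\in\dot F$. For
Cohen forcing, uncountably many $q_\alpha$ are equal. That condition forces a
closed set of positive measure into $\dot F$, which is impossible.

Now let the forcing be $\QQ(G,E)$. Apply the $\Delta$-system lemma to the
finite sets of points of $X$ that occur in $x_\alpha$ or in $q_\alpha$. After
thinning out we have $q_\alpha=(U,a\cup e[u_\alpha])$, where $U,a,e$ are fixed,
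the $u_\alpha$ are pairwise disjoint tuples in a fixed product $\Pi$, and
$x_\alpha$ consists of the first $k$ entries of $u_\alpha$. Let $D$ be the set
of the $u_\alpha$. Discarding countably many of them, assume that each open set
that meets $D$ does so in an uncountable set. By thickness, such an open set
meets $\overline D$ in a set of positive measure. Put
$$W=\{(z,u)\in G\times\Pi:\forall(i,m)\in e\ \ u(i)+z\notin E_m\},$$
and denote the sections of $W$ by $W_z\subseteq\Pi$ and $W^u\subseteq G$.
Translation is continuous in $L^1$. Hence the function
$h(z)=\mu(\overline D\cap W_z)$ is continuous, and so is
$u\mapsto\mu(B\cap W^u)$ for every Borel set $B\subseteq G$.

For $B=[U,a]$ the latter function is positive on $D$, so its integral over
$\overline D$ is positive. By Fubini's theorem $\int_{[U,a]}h\,d\mu>0$. Choose
$\delta>0$ and a condition $(U',a)$ with $U'\subseteq U$ and $h>\delta$ on
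$U'$. Since $\dot F$ is forced to be compact and null, there are
$q\geq(U',a)$ and a basic set $O\subseteq G_1\times\dots\times G_k$ such that
$\mu(\overline O)<\delta$ and $q\forces\dot F\subseteq O$. Let
$$A=\{u\in\overline D:(u(1),\dots,u(k))\notin\overline O\}.$$
Then $\mu(A\cap W_z)>0$ for all $z\in[q]$. By Fubini's theorem again,
$\mu([q]\cap W^u)>0$ for some $u\in A$. As $A$ is relatively open in
$\overline D$, continuity allows us to take $u=u_\alpha$ for some $\alpha$. But
$[q]\cap W^{u_\alpha}=[q]\cap[q_\alpha]$. Thus $q$ and $q_\alpha$ are
compatible, although $x_\alpha\notin O$, a contradiction.

{\sc Limit step.} If $\gamma$ has uncountable cofinality, then each closed null
set is coded at an earlier stage, and the countable set found there still
works. Let $\gamma$ have countable cofinality. Suppose that in $\V[\Gamma]$ the
closed null set named by $\dot F$ contains uncountably many pairwise disjoint
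tuples. For some $\beta<\gamma$, uncountably many of them belong to
$$D=\{u:\exists p\in\Gamma\cap\PP_\beta\ \ p\forces u\in\dot F\}.$$
This set of tuples lies in $\V[\Gamma\cap\PP_\beta]$ and has null closure. By
the induction hypothesis a countable set meets all its members, a
contradiction.
\end{proof}

\section{Old sets do not become strongly meager}\label{sec:old}
We first pass to conditions in which the pairs $(x,m)$ remove only a small part
of the set $U$, even if the points $x$ are moved slightly.

\begin{definition}
A condition $p$ of an $X$-iteration is tight if there are positive rationals
$\delta$ and $\eps_\xi$, $\xi\in\dom(p)$, with $\sum_\xi\eps_\xi\leq1/10$ such
that for every translation coordinate $\xi$ with $p(\xi)=(U,a)$,
\begin{equation}\label{eq:tight}
p\rest\xi\forces\sum_{(x,m)\in a}\ \sup_{\dist(x,x')\leq\delta}
\mu\bigl(U\cap(\dot E^\xi_m-x')\bigr)<\eps_\xi\,\mu(U).
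\end{equation}
\end{definition}

\begin{lemma}\label{tight}
Tight conditions are dense.
\end{lemma}
\begin{proof}
We show by induction on $\xi=\max\dom(p)$ that for every rational $\eps>0$, $p$
has an extension in $\PP_{\xi+1}$ satisfying the definition with $\eps$ in
place of $1/10$. Put $\eps_\xi=\eps/2$.

If $\xi$ is a translation coordinate and $p(\xi)=(U,a)$, work in a
$\PP_\xi$-extension by a filter containing $p\rest\xi$. Choose a compact set
$B\subseteq[U,a]$ of positive measure and a basic set $U'$ with
$B\subseteq U'\subseteq U$ and $|a|\,\mu(U'\setminus B)<\eps_\xi\mu(B)$. For
$(x,m)\in a$ we have $U'\cap(E^\xi_m-x)\subseteq U'\setminus B$. By continuity
of translation, the inequality in \eqref{eq:tight} holds for $(U',a)$ and all
small $\delta$. Extend $p\rest\xi$ so that it forces this, and that $(U',a)$ is
a condition, for specific $U'$ and $\delta$. Replace $p(\xi)$ by $(U',a)$.

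For either kind of coordinate, finish by applying the induction hypothesis with
$\eps/2$ to the part below $\xi$ and taking the smallest $\delta$ used.
\end{proof}

\begin{theorem}\label{kill}
Suppose that $X$ is thick and that $H$ is a compact group with $G\nlh H$ for
all $G\in\GG$. Let $\PP_\gamma$ be an $X$-iteration in which $0$ is a Cohen
coordinate. In $\V^{\PP_\gamma}$ there is a null set $N\subseteq H$ such that
$\{y\in H\cap\V:y+w\notin N\}$ is countable for every $w\in H$.
\end{theorem}
\begin{proof}
For each $j$ list the basic subsets of $H$ of measure less than $2^{-j}$ as
$\{C^j_l:l\in\omega\}$. Let $c\in\omega^\omega$ be the Cohen real added at
coordinate $0$, and put $C_j=C^j_{c(j)}$ and
$N=\bigcap_n\bigcup_{j\geq n}C_j$. This set is null.

Suppose that it is not forced to have the required property. Then there are a
name $\dot w$ for an element of $H$, a number $j_0$, distinct points
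$y_\alpha\in H$ and tight conditions $p_\alpha$, $\alpha<\omega_1$, with
$0\in\dom(p_\alpha)$ and
\begin{equation}\label{eq:bad}
p_\alpha\forces\forall j\geq j_0\ \ y_\alpha+\dot w\notin\dot C_j .
\end{equation}
By thinning out we arrange the following.
\begin{enumerate}
\item The sets $\dom(p_\alpha)$ form a $\Delta$-system with root $R\ni0$. The
numbers $\delta$ and $\eps_\xi$, $\xi\in R$, that witness tightness do not
depend on $\alpha$.
\item If $\xi\in R$ is a Cohen coordinate, then $p_\alpha(\xi)$ does not depend
on $\alpha$.
\item There are pairwise disjoint tuples $u_\alpha$ in a fixed product
$\Pi=G_1\times\dots\times G_k$ such that
$p_\alpha(\xi)=(U_\xi,a_\xi\cup e_\xi[u_\alpha])$ for each translation
coordinate $\xi\in R$. Here $U_\xi,a_\xi,e_\xi$ do not depend on $\alpha$.
\item $\dist(u_\alpha(i),u_\beta(i))\leq\delta$ for all $\alpha,\beta,i$.
\item An open subset of $\Pi\times H$ that contains one of the points
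$(u_\alpha,y_\alpha)$ contains uncountably many of them.
\end{enumerate}
For (3), apply the $\Delta$-system lemma to the sets of points of $X$ occurring
in $p_\alpha\rest R$. Before doing so add one more point to each set, a
different one for each $\alpha$, to ensure that $k\geq1$.

Let $K$ be the closure of $\{(u_\alpha,y_\alpha):\alpha<\omega_1\}$. It is large
by (5) and thickness. Fix $j\geq j_0$ outside the domain of the finite sequence
$p_\alpha(0)$. Fix $\eta>0$ such that $|e_\xi|\,\eta\leq\eps_\xi\mu(U_\xi)$ for
all translation coordinates $\xi\in R$. Apply Theorem \ref{cover} to $K$,
$2^{-j}$ and $\eta$, obtaining $C$, $\rho$, and $O_t,\rho_t$ for
$1\leq t\leq r$.

The points $(u_\alpha,y_\alpha)$ with $y_\alpha\in O_t$ are dense in
$K\cap(\Pi\times O_t)$, and remain so when finitely many of them are removed.
Identifying $\alpha$ with $(u_\alpha,y_\alpha)$, we can therefore choose
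pairwise disjoint finite sets $A_n\subseteq\omega_1$ and probability measures
$\rho_{t,n}$ on $\{\alpha\in A_n:y_\alpha\in O_t\}$ such that $\rho_{t,n}$
converges weakly to $\rho_t$ as $n\to\infty$, for each $t$. This convergence,
and the conclusions of Theorem \ref{cover}, persist in generic extensions. Note
that a compact group gets no new characters there.

For $\zeta\leq\gamma$ let $\Gamma_\zeta$ be the generic filter on $\PP_\zeta$,
and let $(*)_\zeta$ be the statement
$$\exists^\infty n\ \forall t\quad
\rho_{t,n}\{\alpha:p_\alpha\rest\zeta\notin\Gamma_\zeta\}\leq
5\sum_{\xi\in R\cap\zeta}\eps_\xi .$$
The right side is at most $1/2$. Take a Cohen condition that extends
$p_\alpha(0)$ and forces $\dot C_j=C$. It forces $(*)_1$. Finitely many
applications of the next two steps extend it to a condition forcing
$(*)_\gamma$.

{\bf Basic Step I.} \emph{If $q\in\PP_\zeta$ forces $(*)_\zeta$ and
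$R\cap[\zeta,\zeta')=\emptyset$, then $q$ forces $(*)_{\zeta'}$.}

Let $q'\geq q$ in $\PP_{\zeta'}$. The sets $\dom(p_\alpha)\cap[\zeta,\zeta')$
are pairwise disjoint. So for all large $n$, those with $\alpha\in A_n$ are
also disjoint from $\dom(q')$. Take a generic filter $\Gamma_\zeta$ containing
$q'\rest\zeta$, and an arbitrarily large such $n$ that satisfies the
inequalities in $(*)_\zeta$. Let
$A=\{\alpha\in A_n:p_\alpha\rest\zeta\in\Gamma_\zeta\}$, and choose
$q''\in\Gamma_\zeta$ extending $q'\rest\zeta$ and all $p_\alpha\rest\zeta$,
$\alpha\in A$. Then
$$q''\cup q'\rest[\zeta,\zeta')\cup
\bigcup_{\alpha\in A}p_\alpha\rest[\zeta,\zeta')$$
is a condition extending $q'$ and all $p_\alpha\rest\zeta'$, $\alpha\in A$. It
forces that $n$ satisfies the inequalities in $(*)_{\zeta'}$.

{\bf Basic Step II.} \emph{If $\xi\in R$ and $q\in\PP_\xi$ forces $(*)_\xi$,
then some extension of $q$ in $\PP_{\xi+1}$ forces $(*)_{\xi+1}$.}

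At a Cohen coordinate we append the common value of the $p_\alpha(\xi)$. Let
$\xi$ be a translation coordinate. Work in $\V[\Gamma_\xi]$, where
$q\in\Gamma_\xi$, and write $G,E,U,a,e,\eps$ for
$G^\xi,E^\xi,U_\xi,a_\xi,e_\xi,\eps_\xi$. Let $S$ be the infinite set of those
$n$ that satisfy the inequalities in $(*)_\xi$. For a finite signed measure
$\nu$ on $K$ define a function on $G$ by
$$\ell_\nu(z)=\sum_{(i,m)\in e}\int1_{E_m}(u(i)+z)\,d\nu .$$
For a probability measure $\nu$, this bounds the proportion of tuples whose
demands are violated by the translation $z$. We need three facts.
\begin{enumerate}
\item[(a)] If $\nu$ is admissible, then $\ell_\nu$ is continuous. Indeed, each
summand is a convolution of a bounded function with an integrable one.
\item[(b)] $\|\ell_\nu\|_1\leq\|\ell_\nu\|_2\leq|e|\,\|\nu\|_*$. Indeed, the
Fourier coefficient of the $(i,m)$-th summand at $\psi$ is that of $1_{E_m}$
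multiplied by $\int\psi(u(i))\,d\nu$, so Parseval's identity applies.
\item[(c)] $\ell_{\rho_{t,n}}\to\ell_{\rho_t}$ in $L^1$. With continuous
functions in place of the $1_{E_m}$ this follows from weak convergence. The
general case follows by approximation, since
$f\mapsto\int f(u(i)+\cdot)\,d\nu$ is a contraction of $L^1(G)$ for each
probability measure $\nu$.
\end{enumerate}

By $(*)_\xi$, some $p_\alpha\rest\xi$ belongs to $\Gamma_\xi$. So the
inequality in \eqref{eq:tight} is true for $(U,a\cup e[u_\alpha])$. By (4) we
have $\dist(u(i),u_\alpha(i))\leq\delta$ for all $(u,y)\in K$. Consequently
\begin{equation}\label{eq:loss}
\mu(U\setminus[U,a])<\eps\mu(U)\quad\text{and}\quad
\int_U\ell_\rho\,d\mu<\eps\mu(U).
\end{equation}
The function $\ell=\ell_\rho+\sum_t|\ell_{\rho_t}-\ell_\rho|$ is continuous by
(a), and it dominates every $\ell_{\rho_t}$. By (b), \eqref{eq:loss} and the
choice of $\eta$,
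$$\int_U\ell\,d\mu<\eps\mu(U)+|e|\,\eta\leq2\eps\mu(U).$$
Thus the open set $\{z\in U:\ell(z)<4\eps\}$ has measure at least $\mu(U)/2$.
By \eqref{eq:loss} it meets $[U,a]$ in a set of positive measure. So it has a
basic subset $U'$ such that $(U',a)\in\QQ(G,E)$.

We claim that $(U',a)$ forces $(*)_{\xi+1}$ over $\V[\Gamma_\xi]$. Let
$(U'',a'')\geq(U',a)$. On $[U'',a'']$ we have $\ell_{\rho_t}<4\eps$ for all
$t$. By (c), for every large $n\in S$ the set
$$B=\{z\in[U'',a'']:\forall t\ \ \ell_{\rho_{t,n}}(z)<5\eps\}$$
has positive measure. For $z\in B$ put
$$A(z)=\{\alpha\in A_n:\forall(i,m)\in e\ \ u_\alpha(i)+z\notin E_m\}.$$
Then $\rho_{t,n}(A_n\setminus A(z))\leq\ell_{\rho_{t,n}}(z)<5\eps$ for all $t$.
As $A_n$ is finite, $A(z)$ has a constant value $A$ on a subset of $B$ of
positive measure. Hence
$$\Bigl(U'',\ a''\cup\bigcup_{\alpha\in A}e[u_\alpha]\Bigr)$$
is a condition. It extends $(U'',a'')$ and all $p_\alpha(\xi)$, $\alpha\in A$.
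Since $n\in S$, it forces that $n$ satisfies the inequalities in $(*)_{\xi+1}$.
This proves the claim. To complete the step, extend $q$ so that it decides
$U'$, and append $(U',a)$.

Now let $\Gamma$ be a generic filter on $\PP_\gamma$ for which $C_j=C$ and
$(*)_\gamma$ holds, and let $w$ be the value of $\dot w$. Choose $t$ with
$O_t+w\subseteq C$. By $(*)_\gamma$ there is $\alpha$ with $p_\alpha\in\Gamma$
and $y_\alpha\in O_t$. Then $y_\alpha+w\in C_j$, contradicting \eqref{eq:bad}.
\end{proof}

\section{The models}
\begin{proof}[Proof of Theorem \ref{main}]
As explained in Section \ref{sec:local}, we may assume that the members of
$\GG$ are compact, and we need only consider compact $H$.

First force with the measure algebra of $\prod_{G\in\GG}G^\kappa$. Call the
extension $\V_0$, and let $X_G$ consist of the $\kappa$ random elements added
to $G$. A closed null set of $\V_0$ is coded in the extension by countably many
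of these elements. A tuple that avoids them is random over that extension, and
so lies outside the closed null set. Thus $X$ is thick in $\V_0$.

Over $\V_0$ force with an $X$-iteration of length $\kappa$ that has cofinally
many Cohen coordinates. Denote the model at stage $\xi$ by $\V_\xi$. The
iteration is ccc and has size $\kappa$, so $2^{\aleph_0}=\kappa$ in
$\V_\kappa$. By the usual bookkeeping, arrange that each pair $(G,E)$ of
$\V_\kappa$ is used at some coordinate. Every null subset of $G$ is contained
in $\bigcap_mE_m$ for some $E$. So Lemma \ref{generic} shows that
$X_G\in\SM(G)$ in $\V_\kappa$. By Theorem \ref{thickpres}, $X$ is thick in
$\V_\xi$ for all $\xi\leq\kappa$. Let $H$ be a compact group of $\V_\kappa$.

(1) Suppose that $\varphi$ is a nontrivial local homomorphism from $G\in\GG$ to
$H$. Take a symmetric open neighbourhood $W$ of $0$ with
$\overline W+\overline W\subseteq\dom(\varphi)$. Choose $g\in G$ such that
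$X'=(X_G-g)\cap W$ has size $\kappa$. By Lemma \ref{transfer},
$\varphi[X']\in\SM(H)$. Each fiber $F$ of $\varphi\rest\overline W$ is closed.
It is also null, since otherwise $\varphi$ would vanish on the neighbourhood
$F-F$ of $0$. By thickness $F\cap X'$ is countable. Hence
$|\varphi[X']|=\kappa$.

(2) Suppose that $G\nlh H$ for all $G\in\GG$, and let $Y\subseteq H$ have size
$\aleph_1$. There is a Cohen coordinate $\beta$ such that $Y$ and a code for
$H$ belong to $\V_\beta$. Over $\V_\beta$, the rest of the forcing is an
$X$-iteration that begins with a Cohen coordinate. Theorem \ref{kill} gives a
null set $N$ such that $\{y\in Y:y+w\notin N\}$ is countable for every
$w\in H$. No countable set $Z$ can then satisfy \eqref{eq:def} for $Y$ and $N$.
So $Y\notin\SM^+(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{headline}]
Suppose that $G\in\LL$ and that $\varphi$ is a nontrivial local homomorphism
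from $G$ to a group $H$.

Let $G=\reals$. Then $H$ is not totally disconnected. Moreover $\varphi$ is
injective near $0$. Otherwise it would vanish at arbitrarily small nonzero
numbers and at their multiples in a fixed interval around $0$, and hence on
that whole interval.

Let $G$ be $\Z_p$ or $(\Z/p)^\omega$. Then $\varphi$ restricts to a continuous
homomorphism on an open subgroup, which is isomorphic to $G$. Its kernel is not
open, so its image is infinite. An infinite Hausdorff quotient of $G$ is
isomorphic to $G$. Thus $H$ has a compact subgroup isomorphic to $G$.

The group $\reals$ has no nonzero compact subgroups. Each of the other groups
in $\LL$ is totally disconnected and is isomorphic to all its infinite closed
subgroups. So $G\nlh H$ for distinct $G,H\in\LL$, while of course $G\lh G$.
Theorem \ref{main} now gives part (1) of the corollary. The choices
$\GG=\{2^\omega\}$ and $\GG=\{\reals\}$ give Theorem \ref{headline}.

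For part (2), we have just seen that if $G\in\LL$ and $G\lh H$, then some local
homomorphism from $G$ to $H$ is injective. By Lemma \ref{transfer}, an
uncountable strongly meager subset of $G$ then yields one in $H$. If $G\nlh H$,
apply Theorem \ref{main} with $\GG=\{G\}$ and $\kappa=(2^{\aleph_0})^+$, and
use the absoluteness of $\lh$.
\end{proof}

Lemma \ref{transfer}, applied to inclusions and projections, shows that
$\DBC(G\times G')$ is equivalent to the conjunction of $\DBC(G)$ and
$\DBC(G')$. So Corollary \ref{cor} determines all implications between the Dual
Borel Conjectures for groups that are locally isomorphic to finite products of
members of $\LL$. These include the Euclidean spaces, the finite-dimensional
tori and the additive groups of all local fields.

Our iterations add Cohen reals, so the Borel Conjecture fails in the models
above. We do not know whether it is consistent with either statement of Theorem
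\ref{headline}.

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure
of the Real Line}, A K Peters, 1995.

\bibitem{BS03} T. Bartoszy\'nski and S. Shelah, \emph{Strongly meager sets of
size continuum}, Arch. Math. Logic 42 (2003), 769--779.

\bibitem{Carlson} T. J. Carlson, \emph{Strong measure zero and strongly meager
sets}, Proc. Amer. Math. Soc. 118 (1993), 577--586.

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for
finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010),
1367--1396.

\bibitem{EKM} P. Erd\H{o}s, K. Kunen and R. D. Mauldin, \emph{Some additive
properties of sets of real numbers}, Fund. Math. 113 (1981), 187--199.

\bibitem{GMS} F. Galvin, J. Mycielski and R. M. Solovay, \emph{Strong measure
zero and infinite games}, Arch. Math. Logic 56 (2017), 725--732.

\bibitem{GKSW} M. Goldstern, J. Kellner, S. Shelah and W. Wohofsky, \emph{Borel
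conjecture and dual Borel conjecture}, Trans. Amer. Math. Soc. 366 (2014),
245--307.

\bibitem{Gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{Laver} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta
Math. 137 (1976), 151--169.

\bibitem{Paw} J. Pawlikowski, \emph{Finite support iteration and strong measure
zero sets}, J. Symbolic Logic 55 (1990), 674--677.

\bibitem{Rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience,
1962.

\bibitem{Sh592} S. Shelah, \emph{Covering of the null ideal may have countable
cofinality}, Fund. Math. 166 (2000), 109--136.

\bibitem{W09} T. Weiss, \emph{On meager additive and null additive sets in the
Cantor space $2^\omega$ and in $\reals$}, Bull. Polish Acad. Sci. Math. 57
(2009), 91--99.

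\bibitem{W14} T. Weiss, \emph{Addendum to ``On meager additive and null
additive sets in the Cantor space $2^\omega$ and in $\reals$''}, Bull. Polish
Acad. Sci. Math. 62 (2014), 1--9.

\bibitem{Zin} O. Zindulka, \emph{Null-additive sets and packing measures},
preprint, 2026, arXiv:2610.05283.
\end{thebibliography}

\end{document}
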